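\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\begin{document}

\title{A SHARP BOUND ON BACK-REACTION IN UNIVERSES OF BLACK HOLES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We bound the back-reaction of a large number of well separated black holes, without assuming symmetry or conformal flatness. If the spatial geometry has a continuum limit, then the effective energy density of that limit is at least the density of the irreducible masses of the holes. No rate of convergence, and no bound on derivatives of the metric, is required. A closed universe of this kind, at its maximum of expansion, is therefore at least as large as the Friedmann universe of the same mass. We show that every ratio of scales from one upwards occurs for exact vacuum data. The bound also holds on expanding slices, for any sign of the spatial curvature.
\end{abstract}

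\ccode{PACS numbers: 98.80.Jk, 04.20.Ex}

\section{How Much Does a Universe of Black Holes Weigh?}

A universe made of black holes has two natural masses. One is the sum of the masses of the holes, and the other is inferred from its large-scale geometry through the Friedmann equation. Their difference is a form of back-reaction that can be calculated exactly. Clifton's review\cite{clifton} reports the result for the six regular lattices on the 3-sphere\cite{crt,lw}. At the maximum of expansion each is larger than the Friedmann universe of the same mass, by factors that range from $1.360$ for 5 holes to $1.002$ for 600. This raises three questions:
\begin{itemize}
\item[1.] Can the comparison be made for general initial data, rather than for special exact solutions?
\item[2.] Does the back-reaction then have a definite sign?
\item[3.] Which values can it take when the number of holes is large?
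\end{itemize}

Point 1 arises because the lattices are conformally flat, which removes the freedom to add gravitational waves. The closest earlier result is that of Korzy\'nski\cite{kor}, who bounded the mass deficit for arbitrary arrangements of holes on the 3-sphere and found sequences for which it vanishes. His proof uses the explicit conformal factor. Conformal flatness is also assumed in the continuum limits of Benko and Stavrov Allen\cite{benko} (see also the review by Bentivegna {\it et al.}\cite{review}). Green and Wald\cite{gw} do allow general metrics, and find that back-reaction has positive energy. However, they require the metric perturbation to be uniformly small, which it is not near a horizon.

Point 2 calls for a cosmological version of the Riemannian Penrose inequality\cite{hi,bray}. That inequality needs an asymptotically flat end, and for several holes it controls only $(\sum m_i^2)^{1/2}$, which tends to zero in a continuum limit. There are also theorems stating that lower bounds on scalar curvature survive in limits. Gromov\cite{gromov} and Bamler\cite{bamler} proved this for uniform convergence, and Mazurowski and Yao\cite{my} for convergence in measure of uniformly comparable metrics. These results have no term for horizons. Our main result is that such a term is present, that it is the {\it sum} of the irreducible masses, and that it has the Friedmann coefficient. We claim nothing new for the case without holes.

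Point 3 requires examples. We will find that, for closed time-symmetric universes, our inequality is the only restriction.

Section \ref{limit} states the results. Sections \ref{single} and \ref{adding} contain the proof of the inequality, Section \ref{models} contains the examples, and Section \ref{discussion} describes what is left open. We set $G=c=1$, and fix a unit of length.

\section{The Continuum Limit}
\label{limit}

\subsection{The Mass Inequality}

Let $(X,\bar g)$ be a smooth Riemannian 3-manifold without boundary, with scalar curvature $\bar R$. This is the macroscopic geometry, and it need not be compact or homogeneous. The microscopic geometries are a sequence of smooth metrics $g=g_n$ on $X$. Each comes with a locally finite collection of holes $U_i$, which are compact regions bounded by smooth spheres. Only the exterior of the holes is physical, and inside them $g$ is a filling on which we impose no curvature condition. We usually suppress the index $n$. The irreducible mass of a hole is
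\begin{equation}
m_i=\sqrt{\frac{|\partial U_i|}{16\pi}},
\end{equation}
where $|\cdot|$ denotes area. We make the following assumptions, for some constant $L$ that can be arbitrarily large but does not depend on $n$:
\begin{itemize}
\item[(A)] $L^{-1}\bar g\le g_n\le L\bar g$, and $g_n\to\bar g$ locally in measure.
\item[(B)] There are disjoint $\bar g$-balls $B_i$, with centres $x_i$ and radii $\ell_i$, such that $\epsilon_n=\sup_i\ell_i\to0$. The hole $U_i$ lies within a distance $\ell_i^2$ of $x_i$, and $m_i\le L\ell_i^3$. Its boundary has mean curvature $|\mathcal H|\le L$, and no surface in $B_i$ that encloses it has smaller area.
\item[(C)] Outside the holes the scalar curvature obeys $R(g_n)\ge\kappa_n$, where $\kappa_n$ is a function with $|\kappa_n|\le L$.
\end{itemize}

Assumption (A) allows distortions of order one, and says nothing about derivatives. Assumption (B) says that the holes are separated and that their coarse-grained density is bounded. A lattice of $N$ holes has $m_i\sim N^{-1}$ and $\ell_i\sim N^{-1/3}$, which is the critical scaling in the theory of perforated domains\cite{cm}. The condition on $\partial U_i$ covers outermost minimal spheres. It also covers outer-minimizing apparent horizons in slices of bounded extrinsic curvature.

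After passing to a subsequence, there are bounded functions $\rho$ and $\kappa$ such that
\begin{equation}
\sum_i m_i\delta_{x_i}\rightharpoonup\rho\,d\bar V
\qquad{\rm and}\qquad
\kappa_n\rightharpoonup\kappa
\end{equation}
weakly. We call $\rho$ the density of black holes.

\begin{theorem}
\label{main}
Under assumptions (A)--(C),
\begin{equation}
\label{ineq}
\bar R\ge\kappa+16\pi\rho
\end{equation}
almost everywhere on $X$.
\end{theorem}

Time-symmetric vacuum data have $R=0$ outside the holes, and their horizons have $\mathcal H=0$. For these the theorem has a converse.

\begin{theorem}
\label{converse}
Let $X$ be closed, with $\bar R>0$. A bounded function $\rho$ is the density of a sequence of time-symmetric vacuum data obeying (A) and (B) if and only if $0\le16\pi\rho\le\bar R$ almost everywhere.
\end{theorem}

\subsection{Links to Friedmann Models}

Let $\bar g$ be a round 3-sphere of radius $a$, let the data be time-symmetric with $R\ge0$, and let $M=\lim\sum_i m_i$. Integrating equation (\ref{ineq}) over the volume $2\pi^2a^3$ gives $M\le3\pi a/4$. A Friedmann universe containing a mass $M>0$ of dust has maximum radius $a_F=4M/3\pi$, and so
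\begin{equation}
\label{ratio}
\frac{a}{a_F}\ge1 .
\end{equation}
We have not assumed that the holes are evenly spread, although equality forces $\rho$ to be constant. Taking $\rho$ constant in Theorem \ref{converse} shows that {\it the possible limiting ratios of scales are exactly the numbers in $[1,\infty)$}. The approach to Friedmann behaviour seen in the regular lattices is thus the extreme case of a general inequality.

Time symmetry is not needed for Theorem \ref{main}. On any slice the Hamiltonian constraint reads
\begin{equation}
R=16\pi\varrho+2\Lambda+2\sigma^2-\tfrac23\Theta^2 ,
\end{equation}
where $\varrho$ is the density of ordinary matter, and $\Theta$ and $\sigma$ are the expansion and shear. Suppose that $\varrho$ and $\Theta$ are uniformly bounded, that $\varrho\rightharpoonup\rho_m$, and that $\Theta\to3H$ in measure. Dropping the shear, we can take $\kappa=16\pi\rho_m+2\Lambda-6H^2$. If $\bar g$ has constant curvature $k_g/a^2$, of either sign or zero, then equation (\ref{ineq}) becomes
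\begin{equation}
\label{fried}
H^2+\frac{k_g}{a^2}\ge\frac{8\pi}{3}(\rho+\rho_m)+\frac{\Lambda}{3}.
\end{equation}
Averaged cosmologies distinguish the geometric curvature $k_g$ from the dynamical curvature $k_d$, which is the value that would make this an equality\cite{cpz,clifton}. When the density is counted as it is here, we conclude that $k_d\le k_g$.

\section{The Geometry Around a Single Hole}
\label{single}

The proof of Theorem \ref{main} has two parts. In this section we carry the mass of each hole out to a sphere that is much larger than its horizon, but much smaller than $B_i$. In the next we add up the contributions of these spheres.

We work in a fixed compact part of $X$ and take $n$ large. The letter $C$ denotes positive constants that depend only on $L$. Angular brackets denote averages. For a surface $\Sigma$ of area $4\pi r^2$ the Hawking mass is
\begin{equation}
m_H(\Sigma)=\frac r2\left(1-\frac1{16\pi}\oint_\Sigma\mathcal H^2\right).
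\end{equation}

\subsection{Enclosing Spheres}

\begin{lemma}
\label{spheres}
Each hole is enclosed by a smooth sphere $\Sigma_i=\partial E_i$, lying within a distance $C\ell_i^2$ of $x_i$, such that
\begin{equation}
\label{hawk}
C^{-1}m_i^{2/3}\le r_i\le Cm_i^{2/3},\qquad m_H(\Sigma_i)\ge m_i-Cm_i^2>0 .
\end{equation}
Moreover, every Lipschitz function $v\ge0$ that vanishes near $\partial B_i$ obeys
\begin{equation}
\label{trace}
\oint_{\Sigma_i}v\le2\int_{B_i\setminus E_i}|\nabla v| .
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $i$, and use normal coordinates for $\bar g$ at the centre of the ball. Extend $g$ from $B$ to a metric on $\mathbb R^3$ that is uniformly comparable to the Euclidean metric, and equal to it outside a compact set. The isoperimetric inequality then holds with a uniform constant.

We use the weak inverse mean curvature flow of Huisken and Ilmanen\cite{hi}, starting from $U$. This is a proper, locally Lipschitz function $w$, with sublevel sets $W_t=\{w<t\}$ and boundaries $N_t=\partial W_t$, where $W_0$ is the interior of $U$. It has the following properties (their Sections 1 and 3, Lemma 4.2 and Formula 5.7):
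\begin{itemize}
\item[(i)] For $t>0$ the set $W_t$ minimizes $|\partial W|-\int_W|\nabla w|$ under compact variations outside $U$. In particular, no enclosing surface has less area than $N_t$.
\item[(ii)] For $t>0$ the surface $N_t$ is connected and $C^{1,\alpha}$, with area $e^tA$, where $A$ is the least area needed to enclose $U$. For almost every $t$ its weak mean curvature is $|\nabla w|$.
\item[(iii)] If $A=|\partial U|$, then for $0\le t'<t$
\begin{equation}
\label{geroch}
m_H(N_t)-m_H(N_{t'})\ge\int_{t'}^t\frac{r(\tau)}{32\pi}\left[4\pi\big(2-\chi(N_\tau)\big)+\oint_{N_\tau}R\right]d\tau ,
\end{equation}
where $r(\tau)$ is the area radius and $\chi$ is the Euler characteristic.
\end{itemize}

We first show that the flow stays near the hole, adapting an argument of Xu\cite{xu}. Let $b(t)$ be the supremum of $|x|$ on $W_t$. For $b>b(t)$, let $V(b)$ be the volume of $W_{t+1}\cap\{|x|>b\}$, let $S(b)$ be the area of $W_{t+1}\cap\{|x|=b\}$, and let $P_\tau(b)$ be the area of $N_\tau\cap\{|x|>b\}$. Comparing $W_\tau$ with $W_\tau\cap\{|x|<b\}$ in (i), and using the coarea formula, gives
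\begin{equation}
P_\tau\le S+\int_t^\tau P_{\tau'}\,d\tau'\qquad(t<\tau\le t+1)
\end{equation}
for almost every $b$. Hence $P_{t+1}\le eS$ by Gronwall's inequality. The isoperimetric inequality now gives $V^{2/3}\le CS\le-C\,dV/db$, as well as $V^{1/3}\le C|N_{t+1}|^{1/2}$. It follows that $b(t+1)\le b(t)+C|N_{t+1}|^{1/2}$. Summing a geometric series, we find
\begin{equation}
\label{contain}
b(t)\le\ell^2+Cr(t).
\end{equation}
In particular, the least-area enclosure of $U$ lies in $B$. Assumption (B) then gives $A=|\partial U|$, so that (iii) applies and $r(t)=2me^{t/2}$.

Initially $m_H\ge m-L^2m^3$. While the flow remains in $B$ we have $R\ge-L$ and $\chi\le2$, and so
\begin{equation}
\label{mlow}
m_H(N_t)\ge m-L^2m^3-\tfrac1{12}L\,r(t)^3 .
\end{equation}
Define $t_1$ by $r(t_1)=m^{2/3}$, and let $T$ be a large constant. By equation (\ref{contain}), the flow is still in $B$ at time $t_1+T+1$ when $n$ is large.

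Suppose that $\chi(N_t)\le0$ for almost every $t\in[t_1,t_1+T+1]$. As $m_H(N_{t_1})>0$, equation (\ref{geroch}) gives $m_H(N_t)\ge\frac12[r(t)-r(t_1)]-\frac1{12}Lr(t)^3$ on this interval. Equivalently,
\begin{equation}
\frac1{16\pi}\oint_{N_t}\mathcal H^2\le e^{-(t-t_1)/2}+\tfrac16L\,r(t)^2 .
\end{equation}
For large $n$ the right-hand side is at most $2e^{-T/2}$ when $t\in[t_1+T,t_1+T+1]$. H\"older's inequality gives $\oint\mathcal H^{-1}\ge|N_t|^{3/2}(\oint\mathcal H^2)^{-1/2}$. By the coarea formula, the volume of $W_{t_1+T+1}$ is therefore at least $C^{-1}e^{T/4}|N_{t_1+T+1}|^{3/2}$. This contradicts the isoperimetric inequality for a suitable $T$ that depends only on $L$.

We can therefore choose $t\in[t_1,t_1+T+1]$ such that $N_t$ is a sphere with bounded weak mean curvature. It satisfies equation (\ref{hawk}) by equation (\ref{mlow}), and lies within $C\ell^2$ of the centre by equation (\ref{contain}). Comparing $W_t$ with $W_t\cup\{v>\lambda\}$ shows that $|N_t\cap\{v>\lambda\}|\le|\{v=\lambda\}\setminus\overline{W_t}|$ for almost every $\lambda>0$. Integrating over $\lambda$ gives equation (\ref{trace}) for $N_t$, with constant $1$.

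Finally, elliptic regularity shows that $N_t$ is of class $W^{2,2}$, so it can be approximated in $C^1\cap W^{2,2}$ by smooth spheres. Their areas and Hawking masses converge, and they are images of $N_t$ under diffeomorphisms that tend to the identity in $C^1$. A sufficiently close approximation has all the stated properties.
\end{proof}

\subsection{Links to Spatial Averages}

We have little control over the shape of $\Sigma_i$. Even so, averages over it are close to averages over the shell $S_i$ that lies between the radii $\ell_i/2$ and $\ell_i$. Shell averages are taken with respect to $\bar g$, and we write $\|u\|_i^2=\int_{B_i\setminus E_i}(u^2+|\nabla u|^2)$.

\begin{lemma}
\label{averages}
Every Lipschitz function $u$ on $B_i\setminus E_i$ obeys
\begin{equation}
\oint_{\Sigma_i}u^2\le C\ell_i\|u\|_i^2,\qquad
m_i\left|\langle u^2\rangle_{\Sigma_i}-\langle u^2\rangle_{S_i}\right|\le C\ell_i^{1/2}\|u\|_i^2 .
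\end{equation}
\end{lemma}

\begin{proof}
Let $c=\langle u\rangle_S$, and let $f$ be $u-c$ multiplied by a cut-off that falls from $1$ to $0$ across $S$. Poincar\'e's inequality on the shell gives $\|\nabla f\|_2\le C\|\nabla u\|_2$, where all norms are over $B\setminus E$.

Extend $f^4$ by zero. The $L^1$ Sobolev inequality and equation (\ref{trace}) give
\begin{equation}
\|f\|_6^4+\oint_\Sigma f^4\le C\int|\nabla f^4|\le C\|f\|_6^3\|\nabla f\|_2 .
\end{equation}
Thus $\|f\|_6\le C\|\nabla f\|_2$ and $\oint_\Sigma f^4\le C\|\nabla u\|_2^4$. Together with the Cauchy--Schwarz and Poincar\'e inequalities, this yields
\begin{equation}
\langle(u-c)^2\rangle_\Sigma\le\frac Cr\|\nabla u\|_2^2,\qquad
\langle(u-c)^2\rangle_S\le\frac C\ell\|\nabla u\|_2^2,\qquad
c^2\le\frac C{\ell^3}\|u\|_2^2 .
\end{equation}
Both claims follow on writing $u^2=c^2+2c(u-c)+(u-c)^2$, and using $r\le C\ell^2$, $m\le L\ell^3$ and $m/r\le C\ell$.
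\end{proof}

\section{Adding the Masses}
\label{adding}

We add the masses using spinors, as in Witten's proof of positive energy\cite{witten}. In three dimensions the spinor bundle is a bundle of quaternionic lines. Vectors act on the left by Clifford multiplication, and quaternions act on the right. The two actions commute, and the right action is parallel. We write $(\cdot,\cdot)$ for the real inner product, and $D=\sum_je_j\cdot\nabla_{e_j}$ for the Dirac operator. On the exterior of a collection of spheres, the Lichnerowicz formula for a compactly supported spinor is
\begin{equation}
\label{lich}
\int\left(|D\psi|^2-|\nabla\psi|^2\right)=\frac14\int R|\psi|^2+\sum_i\oint_{\Sigma_i}\left[(\mathcal A\psi,\psi)-\tfrac12\mathcal H|\psi|^2\right].
\end{equation}
Here $\mathcal A$ is the intrinsic Dirac operator of each sphere, which anticommutes with the unit normal $\nu$. The sign of $\mathcal H$ is such that it is positive for a sphere in flat space.

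\subsection{A Boundary Condition}

B\"ar\cite{baer} proved that, for any metric on the 2-sphere, every Dirac eigenvalue obeys $\lambda^2\ge4\pi/{\rm Area}$. Herzlich\cite{herzlich} used this to obtain a Penrose-like inequality, and Hijazi and Montiel\cite{hm} studied the Dirac operator of a boundary metric rescaled by the mean curvature. We combine these two ideas.

For a smooth function $\omega>0$ on a sphere $\Sigma$, let $\mathcal A_\omega=\omega^{-1/2}\mathcal A\,\omega^{-1/2}$. By conformal covariance this is unitarily equivalent to the Dirac operator of $\omega^2g|_\Sigma$. We say that $\psi$ obeys the {\it $\omega$-condition} if $\omega^{1/2}\psi|_\Sigma$ lies in the positive spectral subspace of $\mathcal A_\omega$. For constant $\omega$ this is the Atiyah--Patodi--Singer (APS) condition.

\begin{lemma}
\label{boundary}
If $m_H(\Sigma)>0$, then there is an $\omega$ such that the $\omega$-condition implies
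\begin{equation}
\oint_\Sigma\left[(\mathcal A\psi,\psi)-\tfrac12\mathcal H|\psi|^2\right]\ge4\pi m_H(\Sigma)\,\langle|\psi|^2\rangle_\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
In $L^2(\Sigma)$ we have
\begin{equation}
\left\|\tfrac12|\mathcal H|+\frac{m_H}{r^2}\right\|\le\sqrt{4\pi}\left(\sqrt{1-\frac{2m_H}r}+\frac{m_H}r\right)<\sqrt{4\pi}.
\end{equation}
There is therefore a smooth $\omega\ge\frac12|\mathcal H|+m_H/r^2$ with $\oint\omega^2\le4\pi$. By B\"ar's inequality the positive eigenvalues of $\mathcal A_\omega$ are at least $1$. Hence
$\oint(\mathcal A\psi,\psi)=\oint(\mathcal A_\omega\,\omega^{1/2}\psi,\omega^{1/2}\psi)\ge\oint\omega|\psi|^2$, and the result follows.
\end{proof}

The $\omega$-condition is preserved when $\psi$ is multiplied on the right by a constant quaternion. It is not in general self-adjoint. It is, however, defined by a pseudo-differential projection with the same principal symbol as the APS projection, and so it is elliptic\cite{bb}. Interpolating linearly between $\omega$ and $1$ deforms it continuously into the APS condition, since $\mathcal A_\omega$ remains invertible.

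\subsection{A Localized Solution}

Fix any point $x_0\in X$, and let $\Omega_s$ be the ball of radius $s$ in normal coordinates for $\bar g$ about $x_0$. We take $s$ small, and then $n$ large depending on $s$. The constants $C$ will not depend on $s$.

Extend $g$ from $\Omega_{7s}$ to a smooth metric on $\mathbb R^3$ that is Euclidean outside a compact set and uniformly comparable to the Euclidean metric. Call a hole {\it inner} if its centre lies in $\Omega_{3s}$, and {\it outer} if its centre lies in $\Omega_{6s}\setminus\Omega_{3s}$. For each inner hole we remove $E_i$, and impose the $\omega$-condition of Lemma \ref{boundary}. For each outer hole we remove $U_i$, and impose the APS condition. The boundary term in equation (\ref{lich}) is then non-negative on every sphere. For an outer hole this follows from B\"ar's inequality, as $1/(2m_i)\ge L/2$.

Let $\pi_n$ be a smooth map that collapses the ball of radius $C\ell_i^2$ about each of these holes to its centre $x_i$, and is the identity outside the balls of twice that radius. We can choose it so that $|d\pi_n|\le C$. Identifying $\mathbb R^3$ with the imaginary quaternions, define
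\begin{equation}
F=f\circ\pi_n,\qquad f(x)=h(|x|)\frac x{|x|},\qquad h(d)=\frac{Kd}{s^2}\quad{\rm for}\quad d\le4s,
\end{equation}
where $K$ is a large constant. For $d\ge4s$ we take $h$ to be smooth, with $0\le h'\le h^2/K$, and constant for $d\ge5s$. This final constant can be as large as we like, because the solution of $h'=h^2/K$ blows up at $d=17s/4$. The function $F$ is constant on each boundary sphere. It obeys $|dF|\le CK/s^2$ in $\Omega_s$, and $|dF|\le C|F|^2/K$ outside $\Omega_s$.

We claim that, after replacing $F$ by $-F$ if necessary, there is a non-zero $H^1$ solution of
\begin{equation}
\label{callias}
D\psi+\psi F=0
\end{equation}
that obeys our boundary conditions. On all of $\mathbb R^3$ the complexification of this operator is of the type studied by Callias\cite{callias}. It is Fredholm, and its index is $\pm1$ because $F/|F|$ has degree $\pm1$ at infinity. Changing the metric on a compact set does not change the index. Reversing $F$ gives the adjoint, so we may assume that the index is $+1$.

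By the splitting theorem\cite{bb}, this index is the sum of the APS indices of the exterior and of the removed regions. On each removed region the operator is a bounded perturbation of a self-adjoint one, and has index zero. The exterior therefore has index $+1$. This is unchanged by deforming the boundary conditions on the inner spheres\cite{bb}, which proves the claim. Elliptic regularity makes $\psi$ smooth up to the boundary.

Now let $u=|\psi|$. Right multiplication by $F$ is skew, so integration by parts gives
\begin{equation}
2\int(D\psi,\psi F)=\int\sum_j\big(\psi,e_j\cdot\psi\,\nabla_{e_j}F\big)\pm\sum_i\oint(\nu\cdot\psi,\psi F).
\end{equation}
On an outer sphere $\psi F$ lies in the positive spectral subspace of $\mathcal A$, and $\nu\cdot\psi$ in the negative one, so the boundary term vanishes. On the inner spheres $|F|\le3K/s$. Squaring equation (\ref{callias}), and using equation (\ref{lich}) and Lemma \ref{averages}, we find
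\begin{equation}
\int\left[|\nabla\psi|^2+\left(|F|^2-C|dF|+\tfrac14R\right)u^2\right]\le\frac{CK\epsilon_n}s\int\left(u^2+|\nabla u|^2\right).
\end{equation}

The coefficient of $u^2$ on the left is at least $s^{-2}$ outside $\Omega_s$. Within $\Omega_{11s/2}$ this holds for a suitable $K=K(L)$ and small $s$, because $R\ge-L$ there. Beyond this region $R$ is bounded for each $n$, and we choose the final value of $h$ to be large enough. Inside $\Omega_s$ the coefficient is at least $-Cs^{-2}$. As $|\nabla u|\le|\nabla\psi|$, the right-hand side can be absorbed for large $n$. It follows that $\psi$ cannot vanish throughout $\Omega_s$, and that we can normalize it so that
\begin{equation}
\label{energy}
\int_{\Omega_s}u^2=1,\qquad\int\left(|\nabla\psi|^2+s^{-2}u^2\right)\le Cs^{-2}.
\end{equation}

\subsection{Passing to the Limit}

We cannot take a limit of equation (\ref{callias}) directly, because we have no control over the connection of $g_n$. We will instead pass to the frame that $\psi$ defines, and use its exterior derivatives. The description of three-dimensional spinors by frames goes back to work on positive energy\cite{nester}.

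Let $q_1,q_2,q_3$ be the standard imaginary quaternions. Where $u>0$, put $\hat\psi=\psi/u$, and define an orthonormal frame $e_a$, vector fields $V_a$ and quaternions $z_j$ by
\begin{equation}
e_a\cdot\hat\psi=\hat\psi q_a,\qquad V_a=ue_a,\qquad\nabla_{e_j}\psi=\hat\psi z_j,\qquad z_j=p_j+\sum_cw_{jc}q_c .
\end{equation}
We set these to zero where $u=0$. The $V_a$ are Lipschitz, and we identify them with 1-forms using $g$. Differentiating the first relation gives
\begin{equation}
\label{frame}
g(\nabla_{e_j}V_a,e_b)=p_j\delta_{ab}+2\sum_c\varepsilon_{abc}w_{jc},
\end{equation}
where $p_j=e_j(u)$. We also have $|\nabla\psi|^2=\sum_j|z_j|^2$ and $D\psi=\hat\psi\sum_jq_jz_j$.

Equation (\ref{frame}) defines $z_j$ for {\it any} three orthogonal $H^1$ vector fields of common length $u$, whether or not they come from a spinor. We need two facts about it.

Firstly, $z$ is a fixed linear function of the frame components of $du$ and $dV_a$. Indeed, $du$ determines $p$. The $dV_a$ then determine $w$, because an array that is antisymmetric in $a,b$ and symmetric in $j,b$ must vanish.

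Secondly, put $v_a=\sum_{j,c}\varepsilon_{ajc}w_{jc}$ and $\tau=\sum_jw_{jj}$. Direct substitution gives
\begin{align}
&\sum_jq_jz_j=-\tau+\sum_a(p_a+v_a)q_a,\qquad{\rm div}\,V_a=p_a+2v_a,
\\
&\sum_{a,j,b}\nabla_jV_a^b\,\nabla_bV_a^j=|p|^2-4p\cdot v+4|w|^2-4\tau^2 ,
\end{align}
and hence
\begin{equation}
\label{null}
\sum_a\Big[({\rm div}\,V_a)^2-\sum_{j,b}\nabla_jV_a^b\,\nabla_bV_a^j\Big]=4\Big(\Big|\sum_jq_jz_j\Big|^2-\sum_j|z_j|^2\Big).
\end{equation}
For compactly supported $H^1$ fields in a smooth metric, the Ricci identity shows that the integral of the left-hand side is $\sum_a\int{\rm Ric}(V_a,V_a)=\int Ru^2$. These formulae also apply to $\phi V_a$, for a real function $\phi$. We keep the same frame $e_a$, and replace $z_j$ by
\begin{equation}
Z_j=\phi z_j+V_j(\phi).
\end{equation}

We now show that the $V_a$ converge, by a div--curl argument\cite{murat}. Work in $\Omega_{2s}$, and extend $u$ and $V_a$ by zero into the $E_i$. Lemma \ref{averages} and equation (\ref{energy}) give $\sum_i\oint_{\Sigma_i}u^2\to0$. The total area of the spheres also tends to zero, as $r_i^2\le C\epsilon_n\ell_i^3$, and so $\sum_i\oint_{\Sigma_i}u\to0$. This has two consequences:
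\begin{itemize}
\item The functions $u^2$ are bounded in $BV$, so $u$ and $V_a$ are bounded in $L^3$.
\item Each of $du$, $dV_a$ and ${\rm div}_gV_a$ is the sum of a part that is bounded in $L^2$ and a measure on the spheres whose total mass tends to zero.
\end{itemize}

Let $\bar\delta$ be the codifferential of $\bar g$. There is a bounded endomorphism $\beta_n$ such that $\bar\delta(\beta_nV_a)\,d\bar V=-{\rm div}_gV_a\,dV$. By assumption (A) it tends to the identity in measure, and so $(1-\beta_n)V_a\to0$ in $L^2$. Therefore
\begin{equation}
(d+\bar\delta)V_a=\mu_n+\bar\delta\eta_n ,
\end{equation}
where the $\mu_n$ are bounded measures and $\eta_n\to0$ in $L^2$. A parametrix for $d+\bar\delta$ has order $-1$. Locally it is compact from measures to $L^1$, and its composition with $\bar\delta$ is bounded on $L^2$. A subsequence of the $V_a$ thus converges in $L^1_{\rm loc}$. By the $L^3$ bound it converges in $L^2_{\rm loc}$, and we may assume that both it and $g_n$ converge almost everywhere.

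The limits $\bar V_a$ have $d\bar V_a$ and $\bar\delta\bar V_a$ in $L^2$, and so lie in $H^1_{\rm loc}$. They are orthogonal for $\bar g$, with common length $\bar u=\lim u$. Let $\bar z$ be defined from them by equation (\ref{frame}), on the set $P=\{\bar u>0\}$. On this set the frames $e_a$ converge boundedly and almost everywhere. The $L^2$ parts of $du$ and $dV_a$ converge weakly to $d\bar u$ and $d\bar V_a$. The first of our two facts therefore shows that
\begin{equation}
\label{weak}
z\rightharpoonup\bar z\quad{\rm weakly\ in}\ L^2(P).
\end{equation}

Now take any smooth $\phi$ with compact support in $\Omega_{2s}$, and put $\phi_n=\phi\circ\pi_n$. Then $\phi_n\to\phi$ uniformly, and $d\phi_n\to d\phi$ boundedly in measure. As $\phi_n$ is constant on each sphere, $\Psi=\phi_n\psi$ obeys the $\omega$-conditions. Equation (\ref{lich}) and Lemma \ref{boundary} give
\begin{equation}
\label{test}
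\int\left(|D\Psi|^2-|\nabla\Psi|^2\right)\ge\frac14\int\kappa_n\phi_n^2u^2+4\pi\sum_im_H(\Sigma_i)\,\phi(x_i)^2\langle u^2\rangle_{\Sigma_i}.
\end{equation}

Consider first the left-hand side. With $Z_j$ formed from $\phi_n$, we have $|\nabla\Psi|^2=\sum_j|Z_j|^2$ and $|D\Psi|=|\sum_jq_jZ_j|$. By equation (\ref{callias}),
\begin{equation}
\sum_jq_jZ_j=-\phi_nuF+\sum_jV_j(\phi_n)q_j .
\end{equation}
This contains no derivatives of $\psi$. It converges strongly in $L^2$, to a limit that vanishes outside $P$. By equation (\ref{weak}) we have $Z\rightharpoonup\bar Z$ on $P$, where $\bar Z$ is formed from $\phi$ and $\bar V_a$. Weak lower semi-continuity of the $L^2$ norm then gives
\begin{align}
\limsup\int\left(|D\Psi|^2-|\nabla\Psi|^2\right)&\le\int_P\Big(\Big|\sum_jq_j\bar Z_j\Big|^2-\sum_j|\bar Z_j|^2\Big)d\bar V
\nonumber\\
&=\frac14\int\bar R\,\phi^2\bar u^2\,d\bar V .
\end{align}
The last step is equation (\ref{null}), together with the fact that $\bar\nabla\bar V_a=0$ almost everywhere outside $P$.

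Now consider the right-hand side of equation (\ref{test}). By Lemmas \ref{spheres} and \ref{averages} we can replace $m_H(\Sigma_i)\langle u^2\rangle_{\Sigma_i}$ by $m_i\langle u^2\rangle_{S_i}$, at the cost of a total error that tends to zero. Let $\rho_n$ be the function obtained by spreading each mass $m_i$ uniformly over $S_i$. These functions are uniformly bounded, and converge weakly to $\rho$. As $u^2\to\bar u^2$ strongly in $L^1_{\rm loc}$, we obtain
\begin{equation}
\int\left(\bar R-\kappa-16\pi\rho\right)\phi^2\bar u^2\,d\bar V\ge0 .
\end{equation}
The function $\phi$ was arbitrary, so equation (\ref{ineq}) holds almost everywhere on $P$.

It remains to show that $P$ is not too small. Equation (\ref{energy}) passes to the limit, and Sobolev's inequality gives $\|\bar u\|^2_{L^6(\Omega_s)}\le Cs^{-2}$. Hence
\begin{equation}
1=\int_{\Omega_s}\bar u^2\,d\bar V\le Cs^{-2}\,{\rm Vol}(P\cap\Omega_s)^{2/3}.
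\end{equation}
Equation (\ref{ineq}) thus holds on a fixed fraction of the volume of every sufficiently small ball about $x_0$. The set on which it fails does not depend on our choices of $x_0$, $s$ or subsequence, and we have shown that it has no point of density one. By Lebesgue's density theorem it has measure zero. This completes the proof of Theorem \ref{main}.

\section{Constructing Inhomogeneous Models}
\label{models}

We now prove Theorem \ref{converse}. The `only if' part is Theorem \ref{main} with $\kappa=0$. For the `if' part we use the usual puncture construction\cite{crt,kor,benko}, on a background that need not be conformally flat.

\subsection{Models with No Back-Reaction}

Let $g'$ be a smooth metric on the closed manifold $X$, with scalar curvature $R'>0$. The operator $-8\Delta+R'$ has a positive Green's function $\mathcal G$, and $\int\mathcal G(y,x)R'(y)\,dV'(y)=1$. In terms of the distance $d$, we have $\mathcal G=(32\pi d)^{-1}+O(1)$, and the gradient of the remainder is $O(d^{-1})$. In this subsection, error terms may depend on $g'$.

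Choose a maximal set of points $x_i$ with separations at least $2\epsilon$. The Voronoi cell $Y_i$ of $x_i$ contains the ball of radius $\epsilon$ about it, and lies in the ball of radius $2\epsilon$. Define
\begin{equation}
\hat m_i=\frac1{16\pi}\int_{Y_i}R'\,dV',\qquad\Phi=16\pi\sum_i\hat m_i\,\mathcal G(x_i,\cdot),\qquad g=\Phi^4g' .
\end{equation}
Then $R(g)=0$ away from the punctures, and each $\hat m_i$ is of order $\epsilon^3$.

The sum defining $\Phi$ is a Riemann sum for an integral that equals $1$. At a point of $Y_i$, the cells within a distance of order $\epsilon$ contribute an error $O(\epsilon^2)$, once the singular term from $x_i$ is set aside. The other cells contribute $O(\epsilon\int d^{-2}\,dV')=O(\epsilon)$. Writing $d$ for the distance from $x_i$, we thus have
\begin{equation}
\label{Phi}
\Phi=1+\frac{\hat m_i}{2d}+\zeta,\qquad\zeta=O(\epsilon),\qquad\nabla\zeta=O(1)
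\end{equation}
on $Y_i\cap\{d\ge\hat m_i/8\}$. The gradient bound follows from $\sum_{j\ne i}\hat m_j\,d(x_j,\cdot)^{-2}=O(1)$. For $\hat m_i/8\le d\le\epsilon$, the spheres of constant $d$ therefore have mean curvature
\begin{equation}
\mathcal H=\frac2{d\,\Phi^3}\left[1-\frac{\hat m_i}{2d}+O(\epsilon)\right].
\end{equation}
This is negative at $d=\hat m_i/4$, and positive for $\hat m_i\le d\le\epsilon$.

Now minimize area among the surfaces that enclose $\{d\le\hat m_i/4\}$ and lie in $\{d\le\epsilon\}$. The spheres act as barriers, so the minimizer is a smooth minimal surface in $\{\hat m_i/4<d<\hat m_i\}$. In units of $\hat m_i$, equation (\ref{Phi}) and elliptic estimates show that the metric in this region converges smoothly to the Schwarzschild slice of unit mass, uniformly in $i$. There the unique minimizer is the horizon. By the regularity theory for area minimizers, our surfaces converge to it smoothly. For small $\epsilon$ they are therefore spheres, with irreducible masses $m_i=\hat m_i(1+o(1))$. We take them to be the $\partial U_i$.

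Outside these spheres $1/2\le\Phi\le3$, and $\Phi\to1$ in measure. We fill the holes by cutting off $\Phi$ smoothly, and take $\ell_i=\epsilon/2$. Assumptions (A) and (B) then hold as $\epsilon\to0$, with limiting metric $g'$ and density $R'/16\pi$. Taking $g'=\bar g$ gives equality in equation (\ref{ineq}).

\subsection{Models with Arbitrary Back-Reaction}

The remaining densities are obtained by storing energy in small-scale ripples of the geometry. We use a theorem of Lohkamp\cite{lohkamp}. On a closed manifold of dimension at least three, it states that for any smooth $f<\bar R$ and any $\delta>0$ there is a smooth metric $g'$, within $\delta$ of $\bar g$ in $C^0$, with $f-\delta\le R'\le f$.

Given $0\le16\pi\rho\le\bar R$, choose smooth functions $f_n$ with $0<f_n<\bar R$ and $f_n\to16\pi\rho$ in $L^1$. Lohkamp's theorem provides metrics $g'_n\to\bar g$ in $C^0$, with $0<R'_n\le\bar R$ and $R'_n\to16\pi\rho$ in $L^1$. Apply the construction above to each $g_n'$, with $\epsilon$ chosen small enough after $g'_n$ has been fixed.

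For small $\epsilon$, the constant $L$ in (A) and (B) depends only on $\max\bar R$ and on the ratio of $g'_n$ to $\bar g$. It is therefore independent of $n$. The resulting time-symmetric vacuum data converge to $\bar g$ in measure, and have density $\rho$. This proves Theorem \ref{converse}.

\section{Discussion and Outlook}
\label{discussion}

We have shown that separated black holes always contribute at least their irreducible masses to the large-scale curvature of space. Whatever else is present in the geometry can only add to the effective density, and in the closed time-symmetric case it can add any amount. This answers the three questions above for all data that obey assumptions (A)--(C).

The result has several limitations. It concerns the limit of many holes, and gives no rate of convergence. It measures scale by the limiting geometry, rather than by the length of a particular edge, and so does not replace the values calculated for the six finite lattices. It applies on any slice that satisfies our assumptions, but we have not shown that Einstein's equations preserve these assumptions in time. Finally, assumption (B) excludes tight binaries and deep hierarchies of structure, whose binding energy acts in the opposite direction\cite{durk,kor2}. A natural next step would be to find an inequality that includes this binding energy.

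\end{document}
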